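\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[dvipsnames]{xcolor}
\usepackage{tikz}
\usepackage[margin=30mm]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\Bow}{\mathbin{\bowtie}}
\newcommand{\subsetsim}{\mathrel{\substack{\textstyle\subset\\[-0.2ex]\textstyle\sim}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{Main}}

\begin{document}
\title{\bf A Short Proof of the Product Structure Theorem for Squaregraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
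\maketitle

\begin{abstract}
\defn{Squaregraphs} are the plane graphs whose bounded faces are all $4$-cycles and whose vertices of degree less than $4$ all lie on the outer face. Hickingbotham, Jungeblut, Merker and Wood showed that each of them is contained in the semi-strong product of an outerplanar graph and a path. We give a short self-contained proof, consisting of one extremal argument and one application of Hall's theorem. It needs no leveled drawing and no structure theory of squaregraphs. The same method shows that every plane graph whose inner vertices have degree at least $6$ is contained in the strong product of an outerplanar graph and a path.
\end{abstract}

\section{Introduction}
\label{Introduction}

A plane graph is called a \defn{squaregraph} if the boundary of every bounded face is a $4$-cycle and no inner vertex\footnote{A vertex of a plane graph is \defn{outer} if it lies on the boundary of the unbounded face, and \defn{inner} if it does not. A graph is \defn{outerplanar} if it has a plane embedding with no inner vertex.} has degree less than $4$. The class goes back to Soltan, Zambitski\u{\i} and Prisakaru~\cite{SZP73}, and its metric and combinatorial theory is developed by Bandelt, Chepoi and Eppstein~\cite{BCE10}.

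Given graphs $H$ and $P$, consider distinct pairs $(x,i),(y,j)\in V(H)\times V(P)$ with $x=y$ or $xy\in E(H)$. They are adjacent in the \defn{semi-strong product} $H\Bow P$ when $ij\in E(P)$, and adjacent in the \defn{strong product} $H\boxtimes P$ when $ij\in E(P)$ or $i=j$. Neither product has any other edges. The notation $G\subsetsim G'$ says that $G'$ has a subgraph isomorphic to $G$. The purpose of this note is to simplify the proof of the following result of Hickingbotham, Jungeblut, Merker and Wood.

\begin{thm}[\cite{HJMW24}]
\label{Main}
If $G$ is a squaregraph, then $G\subsetsim H\Bow P$ for some outerplanar graph $H$ and some path $P$.
\end{thm}

This sharpens, for squaregraphs, the Planar Graph Product Structure Theorem~\cite{DJMMUW20,UWY22}, which places every planar graph in the strong product of a graph of treewidth at most $6$ and a path. It is also shown in~\cite{HJMW24} that $H$ cannot always be taken to be a forest.

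Our proof, given in Section~\ref{Sufficient}, uses the condition on faces only to see that $G$ is bipartite. So it applies to every bipartite plane graph whose inner vertices have degree at least $4$. A small change, described in Section~\ref{NonBipartite}, trades bipartiteness for a larger degree bound.

\begin{thm}
\label{Six}
If every inner vertex of a plane graph $G$ has degree at least $6$, then $G\subsetsim H\boxtimes P$ for some outerplanar graph $H$ and some path $P$.
\end{thm}

We now compare the proof with earlier work. Its overall plan is that of~\cite{HJMW24}: in a breadth-first layering, match each inner vertex to a neighbour in the next layer, and contract the resulting paths. To find the matching, the proof in~\cite{HJMW24} first redraws $G$ without crossings, with the layers on horizontal lines. That such a \emph{leveled} drawing exists is a theorem of Bannister, Devanny, Dujmovi\'c, Eppstein and Wood~\cite{BDDEW19}, which in turn rests on a structural lemma of Bandelt et al.~\cite[Lemma~12.2]{BCE10}. The drawing is then used twice: to show that an inner vertex has at most two neighbours in the previous layer (its \emph{parents}), and to show that choosing leftmost neighbours gives a matching.

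We dispense with the drawing, and hence with both of these cited results. The bound of two parents is proved directly for all vertices (Lemma~\ref{TwoParents}), after which the matching comes from Hall's theorem. The bound itself is not new. It holds in cube-free median graphs~\cite[Corollary~2]{CLR}, and squaregraphs are known to be such graphs; see~\cite{BCE10}. Bartholdi, Cantat, Ceccherini-Silberstein and de~la~Harpe~\cite[Appendix~A]{BCCH97} prove it for a related class of planar graphs, assuming that every vertex has a neighbour in the next layer. The idea that a vertex with three parents traps another such vertex appears in~\cite{HJMW24}, where the trapped vertex is the middle parent and the leveled drawing controls its neighbours. Our change is to take the \emph{deepest} trapped vertex, whose neighbours are controlled for free, and to minimise the number of trapped vertices instead of the distance to the root.

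\subsection{Preliminaries}
\label{Preliminaries}

All graphs are finite and simple. Let $G$ be a connected graph with a chosen \defn{root} $r$. The \defn{depth} $d(v)$ of a vertex $v$ is its distance from $r$. A neighbour of $v$ is a \defn{parent}, \defn{sibling} or \defn{child} of $v$ according as its depth is $d(v)-1$, $d(v)$ or $d(v)+1$. There are no siblings if $G$ is bipartite.

Joining each vertex other than $r$ to one of its parents gives a spanning tree $T$, called a \defn{\textsc{bfs}-tree}. The path in $T$ between two vertices of depth $k$ has all its internal vertices at depth less than $k$. Therefore:
\begin{itemize}
\item[$(\ast)$] The smallest subtree of $T$ containing three given vertices of depth $k$ is a subdivided $K_{1,3}$ with these vertices as leaves, and its other vertices have depth less than $k$.
\end{itemize}

A point is \defn{inside} a cycle $C$ of a plane graph if it lies in the bounded component of $\mathbb{R}^2\setminus C$. Every vertex inside a cycle is inner. A \defn{theta graph} is a union of three internally disjoint paths with the same two ends. In a plane theta graph, two of the paths form the \defn{outer cycle}, and the third lies inside this cycle apart from its ends; see~\cite[Chapter~4]{Diestel}.

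Hall's theorem~\cite{Hall35} states that a finite family of finite sets has distinct representatives provided that, for every $k$, any $k$ members of the family together contain at least $k$ elements.

\section{Sufficient Conditions}
\label{Sufficient}

We begin with a condition on parents and children that yields the product structure, and then verify it for squaregraphs. The contraction step below is from~\cite{HJMW24}.

\begin{prop}
\label{Product}
Let $G$ be a connected rooted plane graph in which every vertex has at most two parents and every inner vertex has at least two children. Then $G\subsetsim H\boxtimes P$ for some outerplanar graph $H$ and some path $P$. If $G$ is bipartite, then $G\subsetsim H\Bow P$.
\end{prop}

\begin{proof}
Any $k$ inner vertices send at least $2k$ edges to their children, and each child receives at most two of these edges, so there are at least $k$ such children. By Hall's theorem, we can assign distinct children $f(v)$ to the inner vertices $v$. The edges $vf(v)$ partition $V(G)$ into paths, possibly trivial. Along each path the depth increases, and the last vertex is outer.

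Let $H$ be obtained from $G$ by contracting each path to a vertex. A new vertex in the outer face of $G$ can be joined to the last vertex of every path without crossings. So $H$ together with a vertex adjacent to all of $V(H)$ is planar, and thus $H$ is outerplanar.

Let $Q(v)\in V(H)$ be the path containing $v$, and let $P$ be the path $(0,1,\dots,\max_v d(v))$. The map $v\mapsto(Q(v),d(v))$ is injective. For each edge $uv$ of $G$, the vertices $Q(u)$ and $Q(v)$ are equal or adjacent in $H$, and $|d(u)-d(v)|\leq 1$, with equality if $G$ is bipartite. So the map embeds $G$ in $H\boxtimes P$, and in $H\Bow P$ if $G$ is bipartite.
\end{proof}

The next lemma is the heart of the proof; see Figure~\ref{fig:Theta}.

\begin{lem}
\label{TwoParents}
Let $G$ be a connected rooted bipartite plane graph whose inner vertices have degree at least $4$. Then every vertex has at most two parents.
\end{lem}

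\begin{proof}
Call a vertex \defn{bad} if it has at least three parents, and suppose that one exists. Fix a \textsc{bfs}-tree $T$. For each bad vertex $v$, pick three of its parents, including its parent in $T$. By~$(\ast)$, joining $v$ to the leaves of the smallest subtree of $T$ containing these three parents gives a theta graph $\Theta_v\subseteq G$. Note that $T\cap\Theta_v$ is a spanning tree of $\Theta_v$. Let $C_v$ be the outer cycle of $\Theta_v$. Then $v$ is the unique deepest vertex of $C_v$, and some parent of $v$ is inside $C_v$.

Choose a bad vertex $v$ with the fewest vertices inside $C_v$, and let $w$ be a deepest vertex inside $C_v$. Thus $d(w)\geq d(v)-1$. A child of $w$ cannot be inside $C_v$, so it lies on $C_v$. Its depth is at least $d(v)$, so it is $v$. Hence $w$ has at most one child. Since $w$ is inner, it has degree at least $4$, and so $w$ is bad.

The closed disc $D$ bounded by $C_v$ contains every edge incident to $w$. It also contains every path of $T$ whose ends are in $D$. Otherwise, some subpath would join two vertices of $C_v$ outside $D$, whereas the unique path of $T$ between these two vertices lies in $\Theta_v\subseteq D$. Hence $\Theta_w\subseteq D$, and every vertex inside $C_w$ is inside $C_v$. But $w$ is inside $C_v$ and lies on $C_w$, contrary to the choice of $v$.
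\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[bfs/.style={line width=1.5pt}]
\coordinate (z) at (0,3.6);
\coordinate (a) at (-3,0.9);
\coordinate (b) at (-1.5,0.9);
\coordinate (c) at (3,0.9);
\coordinate (v) at (0,0);
\coordinate (w) at (0.7,0.9);
\coordinate (p) at (0,1.7);
\coordinate (q) at (0.7,1.7);
\coordinate (s) at (1.4,1.7);
\coordinate (y) at (0.7,2.6);
\fill[black!7] (v) -- (a) to[out=90,in=190] (z) to[out=-10,in=90] (c) -- cycle;
\fill[orange!40] (w) -- (p) to[out=90,in=210] (y) to[out=-30,in=90] (s) -- cycle;
\draw[bfs] (v) -- (a) to[out=90,in=190] (z) to[out=-10,in=90] (c);
\draw[bfs] (z) to[out=225,in=90] (b);
\draw[bfs] (p) to[out=90,in=210] (y) to[out=-30,in=90] (s);
\draw[bfs] (z) -- (y) -- (q) -- (w);
\draw (b) -- (v) -- (c);
\draw (p) -- (w) -- (s);
\draw[dashed] (w) -- (v);
\foreach \n in {z,a,b,c,v,w,p,q,s,y} {\fill (\n) circle (2.5pt);}
\node at (0,-0.35) {$v$};
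\node at (1.05,0.8) {$w$};
\node at (1.9,1.55) {$C_w$};
\node at (3.15,2.4) {$C_v$};
\end{tikzpicture}
\caption{The proof of Lemma~\ref{TwoParents}. Thick curves are paths of $T$. The only possible child of $w$ is $v$, so $w$ has three parents, and $C_w$ encloses fewer vertices than $C_v$.}
\label{fig:Theta}
\end{figure}

The main result now follows.

\begin{mainthm}
If $G$ is a squaregraph, then $G\subsetsim H\Bow P$ for some outerplanar graph $H$ and some path $P$.
\end{mainthm}

\begin{proof}
If a cycle $C$ of $G$ has $a$ faces and $b$ edges inside it, then $4a=|E(C)|+2b$. So $G$ is bipartite. Root each component of $G$ at an arbitrary vertex. An inner vertex of a component is inner in $G$, and so has degree at least $4$. By Lemma~\ref{TwoParents}, every vertex has at most two parents, and hence every inner vertex has at least two children. Apply Proposition~\ref{Product} to each component. Let $H$ be the disjoint union of the resulting outerplanar graphs, and let $P$ be the longest of the resulting paths.
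\end{proof}

\section{Non-Bipartite Graphs}
\label{NonBipartite}

This section proves Theorem~\ref{Six} and is not needed for Theorem~\ref{Main}. For infinite planar graphs with degree at least $6$ away from the root, the bounds in the next lemma were obtained by Bonnefont, Gol\'enia and Keller~\cite{BGK} from the Gauss--Bonnet formula.

\begin{lem}
\label{TwoSiblings}
Let $G$ be a connected rooted plane graph whose inner vertices have degree at least $6$. Then every vertex has at most two parents and at most two siblings.
\end{lem}

\begin{proof}
Fix a \textsc{bfs}-tree $T$. Now call $v$ \defn{bad} if it has three neighbours $u_1,u_2,u_3$ of a common depth $k_v\in\{d(v)-1,d(v)\}$, and suppose that a bad vertex exists. For each bad $v$, let $\Theta_v$ consist of the smallest subtree of $T$ containing $v,u_1,u_2,u_3$, together with the edges $vu_1,vu_2,vu_3$. Then $T\cap\Theta_v$ is a spanning tree of $\Theta_v$, and $\Theta_v-v$ is a tree whose vertices have depth at most $k_v$.

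By~$(\ast)$, $\Theta_v$ is a theta graph with $u_1,u_2,u_3$ internal to its three paths, plus possibly one further path joining $v$ to another vertex of this theta graph. So $\Theta_v$ is $2$-connected, and its outer face is bounded by a cycle $C_v$. This cycle contains $v$, since $\Theta_v-v$ is a tree. Some $u_i$ is inside the outer cycle of the theta graph, and hence inside $C_v$.

Choose a bad vertex $v$ with the fewest vertices inside $C_v$, and let $w$ be a deepest vertex inside $C_v$. Since $d(w)\geq k_v$, the only possible child of $w$ is $v$. So $w$ has at least five neighbours that are parents or siblings, and thus $w$ is bad. The last paragraph of the proof of Lemma~\ref{TwoParents} now applies word for word and gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Six}]
As before, we may treat each component separately, with an arbitrary root. By Lemma~\ref{TwoSiblings}, every vertex has at most two parents, and every inner vertex has at least $6-2-2=2$ children. So Proposition~\ref{Product} applies.
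\end{proof}

\end{document}
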